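\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\no}{\nonumber}
\newcommand{\stau}{\tilde\tau}
\newcommand{\nef}{\tilde\chi_1^0}
\newcommand{\mc}{m_{\chi}}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\cm}{{\cal M}}
\newcommand{\co}{{\cal O}}
\newcommand{\ct}{{\cal T}}
\newcommand{\sla}[1]{\!\not\!#1}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Optimal sensitivity to the Majorana correlation\\
in decays of pair-produced scalar taus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well the exchange interference of two Majorana
neutralinos can be measured in
$e^+e^-\to\stau_1^+\stau_1^-\to\tau^+\tau^-\nef\nef$.  For a narrow stau
of mass $m$ and width $\Gamma$, the best squared significance per unit
luminosity behaves as $(\Gamma/m)^2\ln^3(m/\Gamma)$, and we derive its
coefficient.  An asymmetry of the whole sample gives at most
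$(\Gamma/m)^4$, up to logarithms.  The optimal sensitivity is not
confined to the threshold region.  An explicit weight built from pair
masses lowers the luminosity for a $3\sig$ effect from the published
$18{,}750$~fb$^{-1}$ to about 300~fb$^{-1}$, with the same idealizations
and the same tenfold enlarged width.  About 5~ab$^{-1}$ suffices with the
physical width and no tau helicity measurement.  A correlation of order
one also survives with stable neutralinos, in rare events at the
missing-mass endpoint.
\end{abstract}

\maketitle


\section{Introduction}

The neutralinos of the minimal supersymmetric standard model are Majorana
fermions, while extended models allow them to be Dirac fermions.  The two
cases can be told apart through virtual neutralino exchange, for instance
in $e^-e^-\to\tilde e^-\tilde e^-$, or through cascade
decays~\cite{AST,CDFZ}.  A different consequence of the Majorana nature
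is that any two of the lightest neutralinos ($\nef$) are identical
particles, and must be correlated by Fermi statistics.

Hagiwara, Mawatari, Rainwater and Stelzer~\cite{HMRS} found this
correlation in the production and decay of scalar taus (staus),
\begin{equation}
 e^+e^-\to\stau_1^+\stau_1^-\to\tau^+\tau^-\nef\nef \; .
\label{process}
\end{equation}
They concluded that it is roughly proportional to the stau width, that it
is visible only near threshold, and that the neutralino momenta must be
reconstructed, as they can be with $R$-parity violation.  Even for ten
times the physical width, their forward-backward asymmetry needs
$18{,}750$~fb$^{-1}$ to reach $3\sig$.  We know of no later improvement
of this estimate.

Related effects have been studied in other processes.  The interference
of identical particles from resonance decays is an old subject in hadron
physics~\cite{GKP}, and it is included numerically in four-lepton
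production~\cite{MNRZ}.  Dedicated tests have been proposed for
$H\to4\ell$~\cite{AS} and, with a likelihood-ratio weight, for
double-Dalitz decays~\cite{Dalitz}.  In those decays the intermediate
particles cannot all be on mass shell.  A test of the Majorana nature of
neutrinos through their statistics was proposed in Ref.~\cite{KMS} and
criticized in Ref.~\cite{AT}.

In this article we apply the method of optimal observables~\cite{optimal}
to the process (\ref{process}), and solve the narrow-width limit
analytically.  The information is concentrated around configurations in
which the stau propagators of {\it both} neutralino assignments are
resonant.  These exist at every energy above threshold.  By weighting the
events around them, one reduces the required luminosity by two powers of
$\Gamma/m$, up to logarithms, and we show that no other weight does
parametrically better.

In Sec.~\ref{secdef} we fix the couplings and define the sensitivity.
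Section~\ref{seckin} gives the kinematics and amplitudes at the fourfold
resonance, and Sec.~\ref{secopt} derives the optimal sensitivity.  In
Sec.~\ref{secmaj} we construct an explicit observable, compute the
luminosity it requires, and treat the case of invisible neutralinos.  We
summarize in Sec.~\ref{secsum}.


\section{Couplings and cross sections}
\label{secdef}

We use the tree-level framework of Ref.~\cite{HMRS}, with unpolarized
beams, massless leptons, and the interaction
\begin{equation}
 {\cal L}=\overline\psi_{\nef}(a_-P_-+a_+P_+)\psi_\tau\,
 \phi^*_{\stau_1}+{\rm h.c.}\, ,
\end{equation}
where $P_\pm=\frac12(1\pm\gamma_5)$.  The stau and neutralino masses are
$m$ and $\mc$.  The only decay is $\stau_1\to\tau\nef$, with width
$\Gamma=(|a_-|^2+|a_+|^2)\Delta^2/(16\pi m^3)$.  Here and below
\begin{align}
 &\Delta=m^2-\mc^2\, , && \beta=(1-4m^2/s)^{1/2}\, ,\no\\
 &\gamma=m\Gamma\, , &&
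 h=\frac{2|a_-a_+|^2}{(|a_-|^2+|a_+|^2)^2}\, .
\end{align}
The quantity $h$ is the fraction of stau pairs that give equal tau
helicities, $\lam_1=\lam_2$.

Let $k_1$ and $k_2$ be the $\tau^-$ and $\tau^+$ momenta, and $p_{1,2}$
the neutralino momenta.  The four possible stau virtualities are
\begin{align}
 x_1&=(k_1+p_1)^2-m^2\, , & x_2&=(k_2+p_2)^2-m^2\, ,\no\\
 x_3&=(k_1+p_2)^2-m^2\, , & x_4&=(k_2+p_1)^2-m^2\, .
\end{align}
The Majorana amplitude is
\begin{gather}
 \cm=N_1/X-N_2/Y\, ,\label{amp}\\
 X=(x_1+i\gamma)(x_2+i\gamma)\, ,\quad
 Y=(x_3+i\gamma)(x_4+i\gamma)\, ,\no
\end{gather}
where $N_2$ is $N_1$ with the neutralinos exchanged.  The
single-resonance diagrams are included.  They enter $N_1$ with a factor
$x_1+i\gamma$ or $x_2+i\gamma$.

The narrow-width limit is taken at fixed masses and fixed $s>4m^2$, by
scaling the stau-tau-neutralino couplings with a common factor.  We
assume that the acceptance contains a neighborhood of the set
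\begin{equation}
 \ct:\quad x_1=x_2=x_3=x_4=0\, ,
\end{equation}
and stays away from the poles of all propagators other than those of
$\stau_1$.  Then $N_{1,2}/\Gamma$ are smooth and bounded, uniformly in
$\Gamma$.

We denote the spin sums of $|N_1|^2$, $|N_2|^2$ and $N_1N_2^*$ by $n_1$,
$n_2$ and $\nu$.  Their common normalization is chosen so that
$n_1\to\frac32\sin^2\theta$ for $x_1,x_2,\gamma\to0$, where $\theta$ is
the stau production angle.  As in Ref.~\cite{HMRS}, the Dirac case is
defined by omitting the exchange term, and the two neutralinos are not
distinguished by the detector.  The Majorana cross section is then
$d\sig_M=d\sig_D+d\sig_I$, with
\begin{align}
 d\sig_D&=\sig_0\gamma^2
   \Bigl(\frac{n_1}{|X|^2}+\frac{n_2}{|Y|^2}\Bigr)d\mu\, ,\no\\
 d\sig_I&=-2\sig_0\gamma^2\,\re\frac{\nu}{XY^*}\,d\mu\, ,\label{xsec}\\
 d\mu&=\frac{2(8\pi)^3m^4}{\beta\Delta^2}\,d\Phi_4\, .\no
\end{align}
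Here $\sig_0$ is the on-shell stau pair cross section.  The constant in
$d\mu$ is fixed by $\sig_D\to\sig_0$ for full acceptance, using
\begin{equation}
 d\Phi_4=\frac{dx_1dx_2}{(2\pi)^2}\,
 d\Phi_2(q_1+q_2)\,d\Phi_2(q_1)\,d\Phi_2(q_2)
\label{ps}
\end{equation}
with $q_i=k_i+p_i$.  On shell, the production phase space is $\beta/8\pi$
and each decay phase space is $\Delta/(8\pi m^2)$.

Now sum a weight $\co$ over the events collected with luminosity $L$.
The interference shifts the sum by $L\int\co\,d\sig_I$, and its variance
in the Dirac case is $L\int\co^2d\sig_D$.  A shift of three standard
deviations requires
\begin{equation}
 L_{\rm min}=\frac{9}{S[\co]}\, ,\qquad
 S[\co]=\frac{\bigl(\int\co\,d\sig_I\bigr)^2}{\int\co^2\,d\sig_D}\, .
\label{lmin}
\end{equation}
For an asymmetry $A$ we have $\co=\pm1$, and this is the criterion
$L_{\rm min}=(3/A)^2/\sig$ of Ref.~\cite{HMRS}.  By the Schwarz
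inequality the best weight is $w=d\sig_I/d\sig_D$~\cite{optimal}, so that
\begin{equation}
 S\equiv\max_{\co}S[\co]=\int w^2\,d\sig_D\, .
\label{sdef}
\end{equation}
This quantity also limits analyses that are not sums over events.  The
likelihood ratio of the whole experiment, $e^{-L\sig_I}\prod(1+w)$, has
variance $e^{LS}-1$ in the Dirac case.  The squared significance of any
statistic is therefore at most $e^{LS}-1$, and nothing can be seen when
$LS\ll1$.


\section{Kinematics and amplitudes}
\label{seckin}

In this section we describe $\ct$, and evaluate on it the measure and the
spin sums of Eq.~(\ref{xsec}).  We define
\begin{align}
 &K=k_1+k_2\, , && \kappa=k_1-k_2\, , && t=K^2=-\kappa^2\, ,\no\\
 &Q=p_1+p_2\, , && \eta=p_1-p_2\, , && u=-\eta^2\, ,
\end{align}
so that $Q^2=u+4\mc^2$ and $K\cdot\kappa=Q\cdot\eta=0$.  On $\ct$ all
four products $2k_i\cdot p_j$ equal $\Delta$.  Equivalently,
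$K\cdot Q=2\Delta$ and $K\cdot\eta=Q\cdot\kappa=\kappa\cdot\eta=0$.  In
the center-of-mass frame three of these conditions fix the time
components, $\kappa^0=\eta^0=0$ and $K^0=(t+2\Delta)/\sqrt s$.  The other
five become
\begin{gather}
 \vec K\cdot\vec\kappa=\vec K\cdot\vec\eta=\vec\kappa\cdot\vec\eta=0\, ,
 \qquad t+u=s\beta^2\, ,\no\\
 s\vec K^2=R(t)\, ,
\label{locus}
\end{gather}
where
\begin{equation}
 R(t)=(t+2\Delta)^2-st=4\Delta^2-t(u+4\mc^2)\, .
\label{rdef}
\end{equation}

Up to orientation, $\ct$ thus has one parameter.  The stau directions in
the two assignments are $\vec\kappa\pm\vec\eta$, and we use the angle
$\psi$ between them:
\begin{equation}
 t=s\beta^2\cos^2\frac\psi2\, ,\qquad u=s\beta^2\sin^2\frac\psi2\, .
\end{equation}
All integrals over $\psi$ run over the part of $[0,\pi]$ where $R>0$.
This part is never empty, since $R(0)=4\Delta^2$.  It is the whole
interval when $s<8\Delta$, since $R=(t-2\Delta)^2+(8\Delta-s)t$.  The two
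special points found in Ref.~\cite{HMRS}, $p_1=p_2$ and $k_1=k_2$, are
the endpoints $\psi=0$ and $\psi=\pi$.

We need the $x_i$ to be good coordinates transverse to $\ct$.  This holds
if the five equations (\ref{locus}) have independent differentials.
Choose the axes $1,2,3$ along $\vec\kappa,\vec\eta,\vec K$.  The
orthogonality conditions give
\begin{gather}
 K_3d\kappa_3+\kappa_1dK_1\, ,\qquad K_3d\eta_3+\eta_2dK_2\, ,\no\\
 \kappa_1d\eta_1+\eta_2d\kappa_2\, ,
\end{gather}
which are independent unless two of the vectors vanish.  Above threshold
that requires $\vec K=\vec\eta=0$, or $R(s\beta^2)=0$.  The other two
differentials,
\begin{equation}
 \kappa_1d\kappa_1+\eta_2d\eta_2\, ,\qquad
 sK_3dK_3-R'(t)\kappa_1d\kappa_1\, ,
\end{equation}
involve different components.  The only further degeneracy is therefore
$R=R'=0$.  Both cases are avoided if
\begin{equation}
 s\,\mc^2\ne(m^2+\mc^2)^2\, ,\qquad s\ne8\Delta\, ,
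\label{generic}
\end{equation}
which we assume from now on.  Then $\ct$ is a compact smooth manifold.
For a small fixed $\delta$, the region $|x_i|<\delta$ is the product of
$\ct$ and a cube, and $d\mu$ has a smooth density on it.

To find this density, note that three vectors with Gram matrix $G_{ij}$
and triple product $\pm V$ have the measure $2\pi^2d^6G/V$ after
integration over their orientation.  We apply this to
$\vec k_1,\vec k_2,\vec p_1$, and remove the $G_{ii}$ with the mass-shell
conditions.  The three energies and the three off-diagonal $G_{ij}$ are
traded for the six squared pair masses, with Jacobian $1/(64s^{3/2})$.
The last mass-shell condition removes $u$.  This gives the standard form
\begin{equation}
 d\Phi_4=\frac{d^4x\,dt}{2^{13}\pi^6s^{3/2}V}\,\frac{d\Omega}{4\pi}\, ,
\end{equation}
where $\Omega$ is the beam direction relative to the final state, and
mirror images are averaged.  On $\ct$ we have $V=\frac14\sqrt{tuR/s}$ and
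$|dt|=\sqrt{tu}\,d\psi$, so that
\begin{equation}
 d\mu\big|_{\ct}=\frac{m^4}{2\pi^3s\beta\Delta^2}\;
 d^4x\,\frac{d\psi}{\sqrt R}\,\frac{d\Omega}{4\pi}\, .
\label{measure}
\end{equation}

Let us turn to the spin sums.  On $\ct$, for $\gamma\to0$, only the
double-resonance diagrams contribute to $N_{1,2}$.  The decay factor of
$N_1$ can be written as $[\bar u(p_1)w_1][\bar u(p_2)w_2]$, with
\begin{align}
 w_1&=(a_-^*P_++a_+^*P_-)\,v(k_1,\lam_1)\, ,\no\\
 w_2&=(a_-P_-+a_+P_+)\,v(k_2,\lam_2)\, .
\end{align}
The decay factor of $N_1N_2^*$, summed over neutralino spins, is then
\begin{equation}
 [\bar w_2(\sla p_1+\mc)w_1]\,[\bar w_1(\sla p_2+\mc)w_2]\, .
\end{equation}
For $\lam_1=\lam_2$ it equals
$|a_-a_+|^2\,{\rm tr}[P_\pm\sla k_2\sla p_1\sla k_1\sla p_2]$, and the
imaginary parts cancel between the two helicities.  For
$\lam_1=-\lam_2=\pm$ it equals $|a_\pm|^4\mc^2t$.  Both agree with
Ref.~\cite{HMRS}.  On $\ct$ the diagonal terms are $\Delta^2$ times the
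same couplings.  The ratios of exchange to diagonal terms are therefore
\begin{equation}
 \rho_{=}=1-\frac{t(u+2\mc^2)}{2\Delta^2}\, ,\qquad
 \rho_{\ne}=\frac{\mc^2\,t}{\Delta^2}\, ,
\label{rhohel}
\end{equation}
and the sum over tau helicities gives
\begin{equation}
 \rho=h\,\rho_{=}+(1-h)\,\rho_{\ne}\, .
\label{rho}
\end{equation}

For beams along the $z$ axis, the production amplitude is proportional to
$q_x\pm iq_y$, where $\vec q$ is the stau momentum.  If $\theta$ and
$\theta'$ are the polar angles of $\vec\kappa+\vec\eta$ and
$\vec\kappa-\vec\eta$, we obtain
\begin{gather}
 n_1=\tfrac32\sin^2\theta\, ,\qquad n_2=\tfrac32\sin^2\theta'\, ,\no\\
 \re\nu=\tfrac32\,\rho\,(\cos\psi-\cos\theta\cos\theta')\, ,
\label{spins}
\end{gather}
while ${\rm Im}\,\nu$ is odd in the beam direction.  The averages over
$\Omega$ are
\begin{equation}
 \langle n_1\rangle=\langle n_2\rangle=1\, ,\qquad
 \langle\nu\rangle=\rho\cos\psi\, .
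\label{averages}
\end{equation}


\section{Optimal sensitivity}
\label{secopt}

We now evaluate Eq.~(\ref{sdef}) for $\Gamma\to0$.  Writing
$X/Y=e^{z+i\phi}$, we have
\begin{equation}
 \frac{S}{\sig_0\gamma^2}=\int d\mu\,
 \frac{4\,[\re(\nu e^{-i\phi})]^2}{n_1|Y|^2+n_2|X|^2}\, .
\label{sint}
\end{equation}
Let $\hat n$ be an upper bound on $n_1$ and $n_2$.  Since
$|\nu|^2\le n_1n_2$, the integrand is at most
\begin{equation}
 4\hat n/\max(|X|^2,|Y|^2)\, .
\label{bound}
\end{equation}

First consider the region outside the cube $|x_i|<\delta$.  The measure
and the bound (\ref{bound}) are invariant under $k_1\leftrightarrow k_2$
and $p_1\leftrightarrow p_2$, so we may suppose $|x_4|\ge\delta$.  Where
$|x_3|\ge\Delta/2$ the integrand is bounded.  Elsewhere we use
Eq.~(\ref{ps}), in which the azimuthal integration gives
\begin{equation}
 d\Phi_2(q_2)=\frac{dx_3}{16\pi\,k_1\cdot q_2}\, ,\qquad
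 2k_1\cdot q_2\ge x_3+\Delta>\frac\Delta2\, .
\end{equation}
The density of $(x_1,x_2,x_3)$ is thus bounded, and this region
contributes at most a constant times
\begin{equation}
 \int\frac{dx_1dx_2dx_3}{|X|^2+\delta^2x_3^2}
 \le\frac\pi\delta\int\frac{dx_1dx_2}{|X|}
 =O\Bigl(\ln^2\frac m\Gamma\Bigr)\, .
\label{outside}
\end{equation}

Inside the cube we substitute $x_i=\gamma\sinh\xi_i$, with
$|\xi_i|<\xi_0=\ln(m/\Gamma)+O(1)$.  Then
\begin{equation}
 d^4x=|XY|\,d^4\xi\, ,\qquad
 z=\ln\frac{\cosh\xi_1\cosh\xi_2}{\cosh\xi_3\cosh\xi_4}\, ,
\label{xi}
\end{equation}
and the integrand with respect to $d^4\xi$ is
\begin{equation}
 \frac{4\,[\re(\nu e^{-i\phi})]^2}{n_1e^{-z}+n_2e^{z}}
 \le4\hat n\,e^{-|z|}\, .
\label{inside}
\end{equation}
In each of the 16 sectors of fixed signs of the $\xi_i$, we put
$|\xi_i|=\xi_0v_i$ for $i=1,2,3$ and
$|\xi_4|=\xi_0(v_1+v_2-v_3)-\zeta$.  The Jacobian is $\xi_0^3$.  Since
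$|z-\zeta|\le2\ln2$, the integrand is at most $16\hat n e^{-|\zeta|}$ for
every $\Gamma$.  By dominated convergence we may take the limit at fixed
$v_i$ and $\zeta$.

The limiting domain is $0<v_i<1$ with $0<v_1+v_2-v_3<1$, which has volume
$2/3$.  In it $x_i\to0$ while $|x_i|/\gamma\to\infty$.  Hence $z\to\zeta$
and $e^{i\phi}\to\pm1$, and the measure and spin sums take their values
on $\ct$.  Dividing by $\xi_0^3$, we find at almost every point of $\ct$
\begin{equation}
 16\cdot\frac23\int_{-\infty}^{\infty}
 \frac{4(\re\nu)^2\,d\zeta}{n_1e^{-\zeta}+n_2e^{\zeta}}
 =\frac{64\pi}{3}\,\frac{(\re\nu)^2}{\sqrt{n_1n_2}}\, .
\label{limit}
\end{equation}
With Eqs.~(\ref{measure}) and (\ref{spins}) this gives our main result,
\begin{equation}
 S=\frac{32\,\sig_0\,m^6\,\Gamma^2}{3\pi^2s\beta\Delta^2}\,
 \ln^3\frac m\Gamma\,
 \biggl[\int\frac{d\psi}{\sqrt R}\,\rho^2\,G(\psi)+o(1)\biggr] ,
\label{main}
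\end{equation}
where
\begin{equation}
 G(\psi)=\frac32\int\frac{d\Omega}{4\pi}\,
 \frac{(\cos\psi-\cos\theta\cos\theta')^2}{\sin\theta\sin\theta'}\, .
\end{equation}
The Schwarz inequality and Eq.~(\ref{averages}) give
$\cos^2\psi\le G\le1$.

The following consequences are worth listing.

(i) The coefficient does not depend on the single-resonance diagrams.  It
is positive at every energy allowed by Eq.~(\ref{generic}), unless
$h=\mc=0$.

(ii) The coefficient vanishes at threshold at least as fast as $\beta^2$,
because $\sig_0\propto\beta^3/s$ apart from the $Z$ propagator.  The
prefactor $\beta^2/s^2$ is largest at $s=6m^2$.

(iii) The total size of the interference obeys
\begin{equation}
 \int|d\sig_I|\le2\hat n\sig_0\gamma^2\int\frac{d\mu}{|XY|}
 =\sig_0\,O\Bigl(\frac{\Gamma^2}{m^2}\ln^4\frac m\Gamma\Bigr)\, .
\label{tv}
\end{equation}
Indeed, the cube contributes $O(\xi_0^4)$ to the integral by
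Eq.~(\ref{xi}), and the rest contributes $O(\xi_0^3)$ by the density
bound above.  No asymmetry therefore receives an exchange term linear in
$\Gamma$, and any weight $\co=\pm1$ has
\begin{equation}
 S[\co]=\sig_0\,O\Bigl(\frac{\Gamma^4}{m^4}\ln^8\frac m\Gamma\Bigr)\, .
\label{asym}
\end{equation}
This does not conflict with the roughly linear growth reported in
Ref.~\cite{HMRS}.  The enlarged widths used there have
$\gamma\simeq1000$--$2000$~GeV$^2$ at $s\beta^2\simeq1200$~GeV$^2$,
whereas the narrow-width regime requires $\gamma\ll s\beta^2$.

(iv) A likelihood analysis gains little more.  Twice the expected
log-likelihood ratio in the Majorana case is $LS_{\rm LR}$, with
$S_{\rm LR}=2\int F(w)\,d\sig_D$ and $F=(1+w)\ln(1+w)-w$.  Since
$0\le F\le w^2$, the derivation above applies unchanged.  After a shift
of $\zeta$, the limit of $w$ is $\pm\varrho/\cosh\zeta$, where
$\varrho=\re\nu/\sqrt{n_1n_2}$ and each sign occurs in eight sectors.
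The required integral follows from
\begin{equation}
 \frac{d^2}{d\varrho^2}\int d\zeta\,\cosh\zeta\sum_\pm
 F\Bigl(\frac{\pm\varrho}{\cosh\zeta}\Bigr)
 =\frac{2\pi}{\sqrt{1-\varrho^2}}\, .
\end{equation}
Thus $\varrho^2$ in Eq.~(\ref{limit}) is replaced by
$2(\varrho\arcsin\varrho+\sqrt{1-\varrho^2}-1)$, and the limit of
$S_{\rm LR}/S$ lies between 1 and $\pi-2\simeq1.14$.


\section{Majorana effects}
\label{secmaj}

For realistic widths the leading logarithm alone does not give a reliable
number.  We therefore choose an explicit weight and compute its
sensitivity with all subleading logarithms.  We take
\begin{equation}
 \co=-\rho\;\frac{t-u}{t+u}\;\frac{\re(XY^*)}{|X|^2+|Y|^2}
\label{weight}
\end{equation}
when all $|x_i|<\Lambda$, and $\co=0$ otherwise, with
$\gamma\ll\Lambda\ll\Delta,\,s\beta^2$.  Here $\rho$ is the polynomial in
$t$ and $u$ given by Eqs.~(\ref{rhohel}) and (\ref{rho}).  The weight
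depends only on the six pair masses, and not on how the neutralinos are
labeled.  On $\ct$ its second factor is $\cos\psi$.  Its last factor is
$\cos\phi/(2\cosh z)$.

We keep the Breit-Wigner factors exact and evaluate the smooth factors on
$\ct$.  By Eq.~(\ref{averages}), the integrations over $x_i$ and $\Omega$
give $2J\rho^2\cos^2\psi$ for $\co\,d\sig_I$ and $J\rho^2\cos^2\psi$ for
$\co^2d\sig_D$, where
\begin{equation}
 J=\int_{|x_i|<\Lambda}d^4\xi\,\frac{\cos^2\phi}{2\cosh z}\, .
\end{equation}
Hence
\begin{equation}
 S[\co]=\frac{2\,\sig_0\,m^6\,\Gamma^2}{\pi^3s\beta\Delta^2}\;J
 \int\frac{d\psi}{\sqrt R}\,\rho^2\cos^2\psi\, .
\label{so}
\end{equation}
At fixed masses and energy, the relative corrections are
$O(\gamma/\Delta)$ and $O(\Lambda^2/\Delta^2)$.  There is no correction
linear in $\Lambda$.  The reason is that $z$ is even in each $x_i$, and
the part of $e^{\pm2i\phi}$ odd in $x_i$ is at most $2\gamma/|x_i|$.
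Terms linear in $x_i$ therefore contribute only $O(\gamma/\Delta)$.

To calculate $J$, we write $J=J_0+J_2$ according to
$\cos^2\phi=\frac12+\frac12\cos2\phi$, and use
\begin{equation}
 \frac1{\cosh z}=\int_{-i\infty}^{i\infty}\frac{dr}{i}\,
 \frac{e^{-2rz}}{\cos\pi r}\, .
\end{equation}
The four $\xi$ integrals then factorize.  The even part of
$(x+i\gamma)/(x-i\gamma)$ is $1-2/\cosh^2\xi$, so for $k=0,2$
\begin{align}
 J_k&=\frac14\int_{-i\infty}^{i\infty}\frac{dr}{i}\,
 \frac{g_k(r)^2g_k(-r)^2}{\cos\pi r}\, ,\label{jk}\\
 g_k(r)&=\int_{\cosh\xi<W}\frac{d\xi}{(\cosh\xi)^{2r}}
 \Bigl(1-\frac{k}{\cosh^2\xi}\Bigr)\, ,\no
\end{align}
with $W=(1+\Lambda^2/\gamma^2)^{1/2}$.  On the contour the numerator is
$|g_k|^4$, so both $J_k$ are positive.

In terms of the Euler beta function $B$, uniformly on the contour,
\begin{gather}
 g_k=\frac{f_k(r)-W^{-2r}}{r}+O(W^{-2})\, ,\no\\
 f_0=r\,B(\tfrac12,r)\, ,\qquad f_2=\frac{1-2r}{1+2r}\,f_0\, .
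\end{gather}
Let $y_\pm=f_k(\pm r)W^{\pm2r}$.  For both values of $k$ we have
$y_+y_-=\pi r\cot\pi r\equiv T$, and the integrand of Eq.~(\ref{jk})
becomes
\begin{equation}
 \frac{1+4T+T^2+\sum_\pm[\,y_\pm^2-2(1+T)y_\pm]}{r^4\cos\pi r}\, .
\label{expand}
\end{equation}
We move the contour slightly to the right and treat the terms separately.

The $y_-$ terms are suppressed by powers of $W$, as is seen by moving the
contour further right.  For the $y_+$ terms we move it left and pick up
the pole at $r=0$.  There
\begin{equation}
 \ln y_+=2(\ell-k)\,r-\tfrac{\pi^2}{6}\,r^2+d_k\,r^3+\dots\, ,
\end{equation}
with $\ell=\ln2W$, $d_0=2\zeta_3$, $d_2=2\zeta_3-\frac{16}3$ and
$\zeta_3=\sum_{n\ge1}n^{-3}$.  The pole contributes
$\frac{8\pi}3(\ell-k)^3-\frac{\pi^3}3(\ell-k)-\pi d_k$ to $J_k$.  For the
terms $1$, $4T$ and $T^2$ we close the contour to the right.  Their
residues sum to $-16C/\pi$, $-3\zeta_3$ and $\frac32\zeta_3$,
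respectively, where $C=\sum_{n\ge0}(-1)^n(2n+1)^{-4}$.  They contribute
$8C+\frac{3\pi}4\zeta_3$.  Altogether,
\begin{align}
 J_0&=\frac{8\pi}3\,\ell^3-\frac{\pi^3}3\,\ell+c+O(\ell^2/W^2)\, ,
\label{j0}\\
 J_2&=\frac{8\pi}3(\ell-2)^3-\frac{\pi^3}3(\ell-2)\no\\
 &\quad+c+\frac{16\pi}3+O(1/W)\, ,
\label{j2}
\end{align}
with $c=8C-\frac{5\pi}4\zeta_3\simeq3.19$.  The error is smaller for
$J_0$ because the zero of $f_0$ at $r=-\frac12$ cancels the nearest pole
of $1/\cos\pi r$.

Since $J\to\frac{16\pi}3\ell^3$, Eq.~(\ref{so}) reproduces
Eq.~(\ref{main}) with $G$ replaced by $\cos^2\psi$.  The simple weight
(\ref{weight}) thus has the optimal dependence on the width.

Let us now compare with Ref.~\cite{HMRS}.  We take its values
$m=150$~GeV and $\Gamma=0.66$ (0.52)~GeV for $\mc=0$ (50)~GeV, as well as
ten times these widths.  We set $h=\frac12$.  This is the value for a
pure higgsino with maximal stau mixing, which that benchmark
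approximates.  Then $\rho=\frac12-b^2\sin^2\psi$ with
$b=s\beta^2/(4\Delta)$.  For $s<8\Delta$ we have $0<R\le4\Delta^2$ at all
$\psi$, and Eq.~(\ref{so}) gives the elementary bound
\begin{equation}
 S[\co]\ge\frac{\sig_0\,m^6\,\Gamma^2}{16\pi^2s\beta\Delta^3}\,
 (2-2b^2+b^4)\,J\, ,
\label{simple}
\end{equation}
up to the power corrections already stated.

We choose $\sqrt s=360$~GeV, where $\beta=0.553$ and
$\sig_0\simeq\pi\alpha^2\beta^3/(3s)=32.4$~fb for $\alpha=1/128$.  At
maximal mixing, $Z$ exchange changes $\sig_0$ by less than 1\%.  The
window $\Lambda=4500$~GeV$^2$ accepts $\tau\nef$ masses between 134 and
164~GeV.  The expansion parameters are then
$\Lambda^2/\Delta^2\lesssim0.05$ and $\gamma/\Delta<0.05$.

\begin{table}
\caption{Luminosity for a $3\sig$ effect with the weight (\ref{weight})
at $\sqrt s=360$~GeV, from Eqs.~(\ref{lmin}) and
(\ref{j0})--(\ref{simple}).  For the enlarged widths $W$ is only 5--6, so
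we drop the positive term $J_2$ and keep $J_0$ alone.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 $\mc$ & $\Gamma$ & tau & $\ell$ & $J$ & $L_{\rm min}$\\
 (GeV) & (GeV) & helicities & & & (fb$^{-1}$)\\
\hline
 0  & 6.6  & equal & 2.23 & 73   & 300\\
 0  & 6.6  & all   & 2.23 & 73   & 600\\
 50 & 5.2  & all   & 2.46 & 103  & 510\\
 0  & 0.66 & equal & 4.51 & 850  & 2600\\
 0  & 0.66 & all   & 4.51 & 850  & 5100\\
 50 & 0.52 & all   & 4.75 & 1020 & 5100
\end{tabular}
\end{ruledtabular}
\end{table}

The results are listed in Table~\ref{table}.  Selecting equal helicities
replaces $\sig_0$ by $h\sig_0$ and $\rho$ by $\rho_=$, which doubles
$S[\co]$ for $\mc=0$.  The first row has the masses, width and helicity
selection of the distribution from which Ref.~\cite{HMRS} obtained
$18{,}750$~fb$^{-1}$ at 302~GeV.  The new weight and the higher energy
together lower this by a factor of about 60.  For the physical width, the
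0.1\% effect quoted there would call for millions of fb$^{-1}$.  The
weight (\ref{weight}) needs about 5~ab$^{-1}$, without any helicity
selection.

Finally, we ask whether the neutralinos have to be reconstructed at all.
Suppose that they are stable and massive, that $a_+\ne0$, and that
\begin{equation}
 R(s\beta^2)=4(\Delta^2-\mc^2s\beta^2)>0\, .
\label{cond}
\end{equation}
Consider the configurations $p_1=p_2$, where Pauli suppression is
expected~\cite{HMRS,KMS}.  They form a three-body Dalitz plot with
coordinates $x_1=x_3$ and $x_2=x_4$.  By Eq.~(\ref{cond}), the origin is
an interior point.  On this plot $X=Y$ and $n_1=n_2$, so the Breit-Wigner
factors cancel in $w=-\re\nu/n_1$.  Near the origin, and for
$\sin\theta\ne0$, $w$ is close to $-\rho_=$ or $-\rho_{\ne}$ at
$t=s\beta^2$, however small the width is.

These configurations can be selected with visible particles alone.  Let
both taus decay to $\pi\nu$.  In the collinear limit the pions have
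momenta $z_ik_i$ and energies $E_i$, and the missing mass obeys
\begin{align}
 M_{\rm miss}^2-4\mc^2&\ge u+2\sum_i(1-z_i)\,k_i\cdot Q\no\\
 &\ge u+\frac{8\mc^2}{\sqrt s}\sum_i(1-z_i)E_i\, .
\end{align}
The second line uses $Q^0-|\vec Q|\ge Q^2/\sqrt s$.  For energetic pions,
$M_{\rm miss}\to2\mc$ therefore forces $z_i\to1$ and $p_1-p_2\to0$, so
the pions determine all the momenta.  The pion spectrum is $2z$ for a
right-handed $\tau^-$ or a left-handed $\tau^+$, and $2(1-z)$
otherwise~\cite{BHM}.  The endpoint thus also selects
$(\lam_1,\lam_2)=(+,-)$.

Now count events in a fixed small region of pion momenta, next to an
endpoint configuration with $x_1$ and $x_2$ small but nonzero.  No stau
can be resonant there, so both $\sig_M$ and $\sig_D$ are proportional to
$\Gamma^2$ as $\Gamma\to0$.  If the region and then $x_{1,2}$ are made
small, their ratio approaches
\begin{equation}
 \frac{\sig_M}{\sig_D}\to1-\frac{\mc^2\,(s-4m^2)}{(m^2-\mc^2)^2}\, .
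\label{endpoint}
\end{equation}
For $m=150$~GeV and $\mc=50$~GeV this is 0.75 at $\sqrt s=360$~GeV, and
it falls to zero as $\sqrt s\to500$~GeV.  No stau or neutralino mixing is
needed.  The effect vanishes with $\mc$, as Ref.~\cite{AT} found for
neutrinos.

This count has $S[\co]\propto\Gamma^2$ with a nonzero coefficient.
Losing the neutralinos and the neutrinos therefore costs logarithms and a
constant factor relative to Eq.~(\ref{main}), but no power of the width.
The endpoint events are very rare, however, and we do not claim that this
measurement is practical.


\section{Summary and discussions}
\label{secsum}

We have derived the optimal sensitivity to the exchange interference of
two neutralinos in stau pair decays, Eq.~(\ref{main}).  It holds in the
narrow-width limit for any masses and chiral couplings, at every energy
above threshold except the two excluded in Eq.~(\ref{generic}).  The
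required luminosity scales as $(m/\Gamma)^2/\ln^3(m/\Gamma)$.  For an
asymmetry of the whole sample it grows at least as
$(m/\Gamma)^4/\ln^8(m/\Gamma)$.

This revises three conclusions of Ref.~\cite{HMRS}.  The correlation is
not restricted to the threshold region.  Its observation with the
physical width needs a few ab$^{-1}$ in the idealized setting of that
work.  It also persists in principle when $R$-parity is conserved,
Eq.~(\ref{endpoint}).

The luminosities in Table~\ref{table} are tree-level statistical
estimates, like the one they are compared with.  They assume
reconstructed momenta, and omit backgrounds, photon radiation and
detector resolution.  All of these affect the Breit-Wigner tails and
would have to be simulated before an experimental reach could be quoted.
The benchmark serves only for comparison, and we have not imposed present
search limits on it.  The tests of Refs.~\cite{AST,CDFZ} are not
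suppressed by the width, and remain the natural way to establish a
Majorana mass.  The weight (\ref{weight}) tests the statistics of the
neutralinos directly.

The derivation of the cubic logarithm used only the four-body kinematics
and the smoothness of the numerators in Eq.~(\ref{amp}).  It can
therefore be applied to other pairs of narrow resonances whose decay
products can be paired in two ways, such as $ZZ\to4\mu$, with the
appropriate spin sums in Eq.~(\ref{limit}).


\begin{thebibliography}{00}

\bibitem{AST}
  J.~A.~Aguilar-Saavedra and A.~M.~Teixeira,
  Nucl.\ Phys.\ B {\bf 675}, 70 (2003) [arXiv:hep-ph/0307001].

\bibitem{CDFZ}
  S.~Y.~Choi, M.~Drees, A.~Freitas and P.~M.~Zerwas,
  Phys.\ Rev.\ D {\bf 78}, 095007 (2008) [arXiv:0808.2410].

\bibitem{HMRS}
  K.~Hagiwara, K.~Mawatari, D.~Rainwater and T.~Stelzer,
  arXiv:hep-ph/0512093.

\bibitem{GKP}
  V.~G.~Grishin, G.~I.~Kopylov and M.~I.~Podgoretsky,
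  Sov.\ J.\ Nucl.\ Phys.\ {\bf 13}, 638 (1971);
  R.~Lednick\'y and T.~B.~Progulova,
  Z.\ Phys.\ C {\bf 55}, 295 (1992).

\bibitem{MNRZ}
  T.~Melia, P.~Nason, R.~R\"ontsch and G.~Zanderighi,
  JHEP {\bf 1111}, 078 (2011) [arXiv:1107.5051].

\bibitem{AS}
  J.~A.~Aguilar-Saavedra, arXiv:2411.13464.

\bibitem{Dalitz}
  {\it Probing virtual-photon entanglement and identical-lepton exchange
  interference in double-Dalitz decays}, arXiv:2612.17793.

\bibitem{KMS}
  C.~S.~Kim, M.~V.~N.~Murthy and D.~Sahoo,
  Phys.\ Rev.\ D {\bf 105}, 113006 (2022) [arXiv:2106.11785].

\bibitem{AT}
  E.~Akhmedov and A.~Trautner, arXiv:2402.05172.

\bibitem{optimal}
  D.~Atwood and A.~Soni,
  Phys.\ Rev.\ D {\bf 45}, 2405 (1992);
  M.~Davier, L.~Duflot, F.~Le~Diberder and A.~Roug\'e,
  Phys.\ Lett.\ B {\bf 306}, 411 (1993);
  M.~Diehl and O.~Nachtmann,
  Z.\ Phys.\ C {\bf 62}, 397 (1994).

\bibitem{BHM}
  B.~K.~Bullock, K.~Hagiwara and A.~D.~Martin,
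  Nucl.\ Phys.\ B {\bf 395}, 499 (1993).

\end{thebibliography}
\end{document}
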